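# The degree of the $N$-mean field equation with singular sets of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Leray–Schauder degree of the $N$-Laplacian mean field equation on a compact Riemannian $N$-manifold, either closed or with Dirichlet or Neumann boundary. The weight is any integrable function $h\prod_i d(\cdot,S_i)^{a_i}$, where $h$ is positive and Lipschitz and the $S_i$ are subcomplexes of a smooth triangulation. The $S_i$ may have any dimension below $N$, cross each other, and meet the boundary. At every nonresonant parameter the degree is a partial sum of an explicit product of local factors.

## 1. Introduction

### Known results

Consider the Dirichlet problem for $-\Delta_Nu=\rho He^u/\int He^u$ on a smooth bounded domain in $\mathbb R^N$, with $H=h\prod|x-p_i|^{N\alpha_i}$ and interior points $p_i$. Esposito and Morlando [10] proved nonresonant compactness in the regular case. Ahmedou, Tang and Wang [3] computed the degree for $-1<\alpha_i\le0$. Ahmedou, Hu, Wang and Zhang [2] extended this to all $\alpha_i>-1$ and found that positive exponents contribute differently in even and odd dimensions.

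For $N=2$, the formulas on domains and closed surfaces are due to Chen and Lin [8, 9]. The Neumann problem on surfaces, with a smooth positive weight, was treated by Ahmedou, Hu and Wang [1].

These results allow only finitely many singular points. For $N\ge3$ they cover only the Euclidean Dirichlet problem. We remove both restrictions.

### Setting

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $N\ge2$, with smooth and possibly empty boundary. We consider two problems.

- **(Dir)** $\partial M\neq\emptyset$, $E=W^{1,N}_0(M)$, and $-\Delta_Nu=\rho\,He^u/\int He^u$.
- **(Neu)** $E=\{u\in W^{1,N}(M):\int u=0\}$, and $-\Delta_Nu=\rho\,(He^u/\int He^u-1/|M|)$ with zero Neumann data. This includes closed manifolds.

For $f\in L^p$ with $p>1$, let $\mathcal Sf$ be the unique $u\in E$ such that $\int|\nabla u|^{N-2}\nabla u\cdot\nabla\varphi=\int f\varphi$ for all $\varphi\in E$. Both problems read $u=\mathcal S(\rho He^u/\int He^u)$. As in [3], $d_\rho$ is the Leray–Schauder degree of this equation on a large ball of $E$.

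Fix a smooth triangulation of $M$, that is, a homeomorphism from a finite simplicial complex onto $M$ which is a smooth embedding on each closed simplex. Let
$$H=h\prod_{i=1}^n d(\cdot,S_i)^{a_i},$$
where $h>0$ is Lipschitz, $a_i\in\mathbb R$, and the $S_i$ are nonempty subcomplexes of dimension less than $N$. The order $\nu(x)=\sum_{i:\,x\in S_i}a_i$ has a constant value $\nu(\sigma)$ on each open simplex $\sigma^\circ$. We assume
$$\nu(\sigma)>\dim\sigma-N\qquad\text{whenever }\dim\sigma<N.\tag{1}$$
This says exactly that $H\in L^1$. Sufficiency follows from Lemma 1 below. Necessity holds because $H\asymp d(\cdot,\sigma)^{\nu(\sigma)}$ on a wedge along $\sigma$.

Put $c_N=|\mathbb S^{N-1}|\,(N^2/(N-1))^{N-1}$ and
$$\beta(x)=\begin{cases}(1+\nu(x)/N)^{N-1}&x\notin\partial M,\\ \tfrac12(1+\nu(x)/N)^{N-1}&x\in\partial M\text{ in (Neu)},\\ \infty&x\in\partial M\text{ in (Dir)}.\end{cases}$$
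Let $\Sigma$ be the set of finite values of $\sum_{x\in F}\beta(x)$, where $F$ runs over the finite subsets of $M$. It is locally finite and contains $0$. Put $\beta_*=\min\beta>0$.

We use formal series $P=\sum c_\gamma t^\gamma$ with integer coefficients and a locally finite set of exponents $\gamma\ge0$. Those with constant term $1$ form a multiplicative group. Write
$$P[r]=\sum_{\gamma<r}c_\gamma,\qquad \Theta_\beta P=\sum_{\gamma<\beta}c_\gamma t^\gamma-P[\beta]\,t^\beta,\qquad\Theta_\infty P=P.$$
Thus $(\Theta_\beta P)[r]$ equals $P[r]$ for $r\le\beta$ and vanishes for $r>\beta$. By downward induction on dimension, define
$$P_\sigma=\Theta_{\beta(\sigma)}\Big(\prod_{\sigma'\supsetneq\sigma}P_{\sigma'}^{\,(-1)^{\dim\sigma'-\dim\sigma-1}}\Big).\tag{2}$$
For an $N$-simplex the product is empty, so $P_\sigma=1-t$.

### New results

**Theorem A.** *Assume (1). Let $\rho>0$ and $r=\rho/c_N\notin\Sigma$. In both (Dir) and (Neu), the solutions are bounded in $E\cap L^\infty$, locally uniformly in $\rho$, and*
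$$d_\rho=G[r],\qquad G=\prod_\sigma P_\sigma^{\,(-1)^{\dim\sigma}},$$
*where $\sigma$ runs over all simplices of $M$.*

Disjoint closed submanifolds of the interior are subcomplexes of some smooth triangulation [14, §10]. For them the formula takes a closed form.

**Corollary B.** *Let the $S_i$ be disjoint closed submanifolds of the interior, of codimension $k_i\ge1$, with $a_i>-k_i$. Put $\beta_i=(1+a_i/N)^{N-1}$ and*
$$P_i=\begin{cases}1-t^{\beta_i}&k_i\text{ even or }a_i\le0,\\ 1-2t+t^{\min(\beta_i,2)}&k_i\text{ odd and }a_i>0.\end{cases}$$
*Then*
$$G=G_\partial\,(1-t)^{\chi(M)}\prod_i\Big(\frac{P_i}{1-t}\Big)^{\chi(S_i)},$$
*where $G_\partial=1$ in (Dir) and $G_\partial=(1+t^{1/2})^{-\chi(\partial M)}$ in (Neu).*

*Proof.* The exponents in (2) add up to the Euler characteristic of the link of $\sigma$. We use downward induction. Off $\partial M\cup\bigcup S_i$, the product in (2) is a power of $1-t$, so $P_\sigma=1-t$.

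For $\sigma\subset S_i$, let $e\in\{0,2\}$ be the Euler characteristic of its link in $S_i$. The product is $P_i^e$ for even $k_i$ and $P_i^e(1-t)^{2-2e}$ for odd $k_i$. Below the exponent $\beta_i$, these agree with $1$ and $(1-t)^2$ respectively. Hence $P_\sigma=P_i$.

On $\partial M$ the link in $M$ has Euler characteristic $1$, and the same argument gives $P_\sigma=\Theta_{\beta(\sigma)}(1-t)$. This is $1-t$ in (Dir) and $1-t^{1/2}$ in (Neu). ∎

For points in a Euclidean domain, Corollary B is Theorem 1.1 of [2] and contains Theorem 1.1 of [3]. (The quotient $|x-p_i|/d(x,p_i)$ is positive and Lipschitz.) It also recovers the formulas of [1, 8, 9]. None of these results is used in our proof.

**Corollary C.** *In Corollary B, let $N$ be odd and $\chi(S_i)=0$ for all $i$; for example, let $H$ be any positive Lipschitz function. Then (Neu) has a solution for every $\rho\notin c_N\Sigma$, whatever the topology of $M$.*

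*Proof.* Put $\chi=\chi(M)$ and $z=t^{1/2}$. Since $\chi(\partial M)=2\chi$, we have $G=((1-z)/(1+z))^\chi$. So $d_\rho$ is the coefficient of $z^{\lfloor2r\rfloor}$ in $(1-z)^{\chi-1}(1+z)^{-\chi}$. These coefficients are positive if $\chi\le0$, and they are nonzero with alternating signs if $\chi\ge1$. ∎

Formula (2) also handles junctions. For example, if $N=2$ and $H=h\,d(\cdot,S)^a$ for a graph $S$ in the interior, a vertex of valence $v$ has the factor $\Theta_{1+a/2}\big((1-t)^v\big)$.

To our knowledge, Theorem A is new for singular sets of positive dimension even when $N=2$. For $N\ge3$ it is also new on general Riemannian manifolds and for the Neumann problem, even with smooth weights. We do not study resonant parameters or the homotopy type of low sublevels.

### Method

There are two main steps.

First, the dilation field adapted to the triangulation is not conformal, and the energy of a concentrating sequence is unbounded. So the error in the Pohozaev identity is not obviously small. We control it by a cancellation on necks (Lemmas 5 and 6).

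Second, we restrict the weight to subsets of $M$ and show that the generating series of the degree is a multiplicative valuation on polyhedra.

Three devices in the second step appear in [2] for point singularities: using $-\Delta_Nu=\varepsilon He^u$ to get a product formula, cutting along annuli, and computing a local factor by puncturing and by Pohozaev's identity. There the cuts are analysed through energy sublevels. We instead cancel fixed points directly, by an inclusion–exclusion modelled on Weiss's polynomial functors [17]. The truncation estimates follow [6, 7], and the use of Pohozaev's identity to find the local mass follows [5, 10].

## 2. Preliminaries

Barycentric coordinates identify $M$, by a bi-Lipschitz map, with a polyhedron in a Euclidean space. The words *ray*, *convex*, *polyhedron* and *piecewise linear* (PL) refer to this structure. The *star* of $x$ is the union of the open simplices whose closures contain $x$.

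Let $\hat M$ be the double of $M$, with $\hat M=M$ if $\partial M=\emptyset$. Its metric is Lipschitz. We extend $H$ and the functions $d(\cdot,S_i)$ evenly. Balls $B(y,\lambda)$ and annuli $\mathbb A(y;\lambda,\lambda')$ are taken in $\hat M$, with radii below a fixed small number. The Sobolev–Poincaré and Trudinger inequalities hold on these balls with uniform constants. We write $\langle\cdot\rangle_B$ for the average over $B$.

We use two regularity results, stated at unit scale.

- **(R1)** [12, 15] If $-\Delta_Nu\le f$ in $B_1$ and $p>1$, then $\sup_{B_{1/2}}u\le C(\|u^+\|_{L^N(B_1)}+\|f\|_{L^p(B_1)}^{1/(N-1)})$. Solutions with $L^p$ data are continuous, also up to a smooth boundary on which they vanish.
- **(R2)** [13, 16] $N$-harmonic functions for a Lipschitz metric satisfy interior $C^{1,\alpha}$ estimates in terms of their oscillation.

**Lemma 1.** *There is $s>1$ with the following property. Let $B=B(y,\lambda)$ and $H_B=\prod_i(d(y,S_i)+\lambda)^{a_i}$. If $|A\cap2B|\ge c_0|B|$, then*
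$$\langle H^s\rangle_B^{1/s}\le CH_B\le C(c_0)\,\langle H1_A\rangle_{2B}.$$

*Proof.* On $2B$ we have $H/H_B\asymp\prod_i\min(1,d(\cdot,S_i)/\lambda)^{a_i}$.

Consider the part of an $N$-simplex where the barycentric coordinates satisfy $\xi_0\ge\dots\ge\xi_N$. Let $\sigma_k$ be the face spanned by the first $k+1$ vertices. Let $l$ be the largest index with $\sigma_l\subset S_i$, or $l=-1$ if there is none. Then $d(\cdot,S_i)\asymp\xi_{l+1}$. The upper bound follows by projecting to $\sigma_l$. For the lower bound, a point at $\ell^\infty$-distance less than $\xi_{l+1}$ has positive coordinates at all vertices of $\sigma_{l+1}$, so it is not in $S_i$.

Put $z_k=\min(1,\xi_k/\lambda)$, so that $1=z_0\ge\dots\ge z_N$. Then
$$H/H_B\asymp\prod_{k<N}(z_{k+1}/z_k)^{\nu(\sigma_k)}.$$
By (1), there are $\theta\in(0,1)$ and $\theta'>0$ with $-\theta(N-k)\le\nu(\sigma_k)\le\theta'(N-k)$. Hence
$$c\,(z_1\cdots z_N)^{\theta'}\le H/H_B\le C\,(z_1\cdots z_N)^{-\theta}.$$
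Integrate in $\xi_1,\dots,\xi_N$ over a cube of side $C\lambda$. The averages of $(H/H_B)^s$ and $(H/H_B)^{-\delta}$ over $2B$ are bounded if $s\theta<1$ and $\delta\theta'<1$. The first bound gives the first inequality. The second bound and Hölder's inequality give the second. ∎

Call $A$ *thick* if $|A\cap B(y,\lambda)|\ge c\lambda^N$ for all $y\in A$ and all small $\lambda$. By homothety, convex subsets of simplices with volume bounded below are uniformly thick, and so are their unions. For thick $A$, Lemma 1 shows that $W=H1_A$ satisfies
$$\langle W^s\rangle_B^{1/s}\le C\langle W\rangle_{2B}\tag{RH}$$
on every ball. Nonnegative linear combinations preserve (RH) and its constant.

Fix $p\in(1,s)$. By Trudinger's inequality, $u\mapsto He^u$ is continuous from $E$ to $L^p$ and bounded on bounded sets. The map $\mathcal S:L^p\to E$ is continuous and compact.

**Lemma 2.** *Let $y$ be near $x$, in the same open simplex, and let $X_y(z)=z-y$ on the star of $x$. This field is smooth on each closed simplex and tangent to every simplex in the star. Near $x$, uniformly in $y$,*
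$$|\nabla X_y-\mathrm{Id}|+|X_y\ln H-\nu(x)|\le C\,d(\cdot,y)\quad\text{a.e.},$$
*and $\ln H$ is Lipschitz along the flow lines of $X_y$ outside $\bigcup S_i$.*

*Proof.* On each closed $N$-simplex containing $x$, the field vanishes at $y$ with derivative $\mathrm{Id}$. This gives the first bound.

Suppose $x\in S_i$, and let $\lambda=d(z,y)$. For small $\tau$ the flow $\phi_\tau$ of $X_y$ preserves $S_i$ near $x$, and it multiplies lengths in $B(y,3\lambda)$ by $e^{\tau+O(\lambda|\tau|)}$. Since $y\in S_i$, shortest paths from $z$ and $\phi_\tau z$ to $S_i$ stay in this ball. So $d(\phi_\tau z,S_i)=e^{\tau+O(\lambda|\tau|)}d(z,S_i)$. The remaining factors of $H$ are positive and Lipschitz near $x$. ∎

As $X_y$ is tangent to $\partial M$, it extends by reflection to a Lipschitz field near $x$ in $\hat M$.

## 3. Concentration

In this section $u=\mathcal Sf$, where $0\le f\in L^p$ and $\int f\le\Lambda$. Constants may depend on $\Lambda$. We extend $u$ and $f$ to $\hat M$ by zero in (Dir) and evenly in (Neu). Put $\mu=f\,dV$. The *mass* of a set is its $\mu$-measure, and its *energy* is the integral of $|\nabla u|^N$ over it.

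In (Neu), let $M^*=\hat M$ and $\kappa=\langle f\rangle_M$. In (Dir), let $M^*=M\setminus\partial M$ and $\kappa=0$. Then $-\Delta_Nu=f-\kappa$ in $M^*$. In (Dir) we also have $u\ge0$ and $-\Delta_Nu\le f$ on $\hat M$.

Testing with truncations of $u$ gives
$$\int_{\{k<u<k'\}}|\nabla u|^N\le C(k'-k)\qquad\text{for all }k<k'.\tag{3}$$
So a set on which $u$ has bounded oscillation has bounded energy.

Let $u_B$ be a median of $u$ on $B$. Trudinger's inequality for $\min((u-u_B)^\pm,k)$ and (3) give $|B\cap\{|u-u_B|>k\}|\le Ce^{-ck}|B|$. Therefore
$$\langle e^{c|u-u_B|}\rangle_B\le C.\tag{4}$$
It follows that medians on intersecting balls of comparable radii differ by at most $C$. If $B\not\subset M^*$, then $u$ vanishes on a fixed fraction of $2B$, so $|u_B|\le C$. A chain of balls now gives $\|u\|_{L^1}\le C$. Finally,
$$u\ge u_B-C\quad\text{on }B.\tag{5}$$
If $2B\subset M^*$, this is (R1) for $u_B-u$. Otherwise it follows from $u\ge0$ and $|u_B|\le C$.

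**Lemma 3.** *There is $\mu_0>0$ with the following property. Let $B$ have radius $\lambda$ and $\mu(4B)\le\mu_0$. Suppose $f=We^u$ on $2B$, where $W$ satisfies (RH) on $B$. Then $\langle f^p\rangle_B^{1/p}\le C\lambda^{-N}$, and $|u-u_B|\le C$ on $\frac12B$. In particular $\frac12B$ has bounded energy.*

*Proof.* Let $v$ be $N$-harmonic in $4B\cap M^*$ and equal to $u$ elsewhere. Testing the difference of the equations gives
$$\int_{\{0<u-v<k\}}|\nabla(u-v)|^N\le C\mu_0k,\qquad\int_{\{0<v-u<k\}}|\nabla(u-v)|^N\le Ck.$$
Define $q$ by $1/p=1/s+1/q$. As in (4), $\langle|u-v|^N\rangle_{4B}\le C$, and $\langle e^{q(u-v)}\rangle_{4B}\le C$ if $\mu_0$ is small.

The function $v$ is a subsolution in $4B$, so (4) and (R1) give $v\le u_B+C$ on $B$. By Hölder's inequality, (RH) and (5),
$$\langle f^p\rangle_B^{1/p}\le Ce^{u_B}\langle W\rangle_{2B}\le C\langle f\rangle_{2B}\le C\lambda^{-N}.$$
Now apply (R1), (5) and (3). ∎

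We may decrease $\mu_0$ at will, and constants may depend on it. In Lemmas 4–6 we assume:

> **(A)** On an open set $U\subset\hat M$ we have $f=We^u$, and $W$ satisfies (RH), with a fixed constant, on every ball $B$ such that $4B\subset U$ and $\mu(4B)\le\mu_0$.

Call a ball centred at $y$ *admissible* if it lies in $M^*\setminus\partial M$, or if the problem is (Neu) and $y\in\partial M$. In the first case, let $z$ be normal coordinates at $y$. In the second, let $z$ be Fermi coordinates, formed from normal coordinates of $\partial M$ and the signed distance to $\partial M$.

Call $(y,\lambda)$ an *$L$-neck* if $B(y,L\lambda)\subset U$ is admissible and $\mu(\mathbb A(y;\lambda/L,L\lambda))\le1/L$.

**Lemma 4.** *For each $\delta>0$ there is $L$ such that every $L$-neck satisfies*
$$\int_{\{\lambda/8<|z|<8\lambda\}}|\nabla(u+b\ln|z|)|^N\le\delta,\qquad\text{where }|\mathbb S^{N-1}|\,b^{N-1}=\mu(B(y,\lambda)).$$

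*Proof.* Take a sequence of necks with $L_j\to\infty$ and $b_j\to b$, and rescale to $\lambda=1$. The metrics converge to the Euclidean one. By Lemma 3, after subtracting constants, the $u_j$ are locally bounded in $\mathbb R^N\setminus\{0\}$, and each dyadic annulus eventually has energy at most $C$. The right-hand sides tend to $0$ in $L^1_{\rm loc}(\mathbb R^N\setminus\{0\})$.

Let $V$ be a weak limit. Testing with a cutoff times $u_j-V$ and using monotonicity gives strong convergence in $W^{1,N}_{\rm loc}(\mathbb R^N\setminus\{0\})$. So $V$ is $N$-harmonic there. Testing with radial cutoffs equal to $1$ near $0$ shows that $V$ has the same flux as $V_0=-b\ln|z|$.

Put $w=V-V_0$ and $J=|\nabla V|^{N-2}\nabla V-|\nabla V_0|^{N-2}\nabla V_0$. Let $\zeta$ be a radial cutoff with compact support in $\mathbb R^N\setminus\{0\}$, whose gradient is supported on two dyadic annuli $\mathbb A_\pm$. Since $J$ has zero divergence and zero flux,
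$$c\int\zeta|\nabla w|^N\le-\sum_\pm\int_{\mathbb A_\pm}(w-\langle w\rangle_{\mathbb A_\pm})\,J\cdot\nabla\zeta\le C\sum_\pm\|\nabla w\|_{L^N(\mathbb A_\pm)}.$$
The right side is bounded, so $\nabla w\in L^N(\mathbb R^N)$. It therefore tends to $0$ as the annuli move to $0$ and $\infty$. Thus $\nabla w=0$, which proves the lemma. ∎

The stress tensor
$$T=T(u)=|\nabla u|^{N-2}du\otimes du-\tfrac1N|\nabla u|^Ng$$
is trace-free. If $\phi_\tau$ is the flow of a field $Z$, then $\int T:\nabla Z$ is the derivative of $\frac1N\int|\nabla(u\circ\phi_\tau)|^N$ at $\tau=0$. The next estimate is linear in the mass, so it can be summed along a neck of any length.

**Lemma 5.** *There is $L_0$ such that the following holds on every $L_0$-neck with $\mu(B(y,\lambda))\ge\mu_0$. If $Z$ is a Lipschitz field vanishing outside $\mathbb A(y;\lambda/2,2\lambda)$, then*
$$\Big|\int T:\nabla Z\Big|\le C\|\nabla Z\|_\infty\int_{\mathbb A(y;\lambda/16,16\lambda)}(f+\kappa).$$

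*Proof.* Rescale to $\lambda=1$ and put $D_k=\{1/k<|z|<k\}$. Let $v$ be the $N$-harmonic replacement of $u$ in $D_8$. Put $w=u-v$ and $m=\int_{D_8}(f+\kappa)$. Since $v$ minimizes the energy, $\int T(v):\nabla Z=0$. We may therefore assume $m>0$.

By Lemma 3 and the maximum principle, $|w|\le C$. Testing with truncations of $w$ gives
$$\int_{\{k<w<k'\}}\big(|\nabla v|^{N-2}|\nabla w|^2+|\nabla w|^N\big)\le Cm(k'-k).\tag{6}$$
In particular $\int|\nabla w|^N\le Cm$.

If $L_0$ is large, then $m$ is small, so by Lemma 4 the gradient $\nabla v$ is close in $L^N(D_8)$ to $-bz/|z|^2$. By (R2) it is uniformly close on $D_3$. Since $b$ lies between two positive constants, $c\le|\nabla v|\le C$ on $D_3$.

Let $\psi=|w-w_{D_3}|/m$, where $w_{D_3}$ is a median. By (6), $\int_{D_3\cap\{\psi<k\}}|\nabla\psi|^2\le Ck$. The Sobolev–Poincaré inequality, with some exponent $q>2$, gives $|D_3\cap\{\psi>k\}|\le Ck^{-q/2}$. Therefore
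$$\int_{D_3\cap\{k<\psi<2k\}}|\nabla\psi|\le Ck^{1/2-q/4}.$$
Sum over dyadic $k\ge1$ and add the set $\{\psi\le1\}$. This gives $\int_{D_3}|\nabla w|\le Cm$. Hence
$$\int_{D_3}|T(u)-T(v)|\le C\int_{D_3}(|\nabla w|+|\nabla w|^N)\le Cm.\qquad∎$$

**Lemma 6.** *Let $B(x,4R)\subset U$ and $\mu(B(x,R/4))\ge\mu_0>\mu(\mathbb A(x;R/4,4R))$. Let $X$ be a Lipschitz field on $B(x,4R)$, tangent to $\partial M$, with $|X|+|\nabla X-\mathrm{Id}|\le C_0R$. If $1_{B(x,R)}\le\eta\le1_{B(x,2R)}$, then*
$$\Big|\int\eta\,T:\nabla X\Big|\le C(C_0)\,R.$$

*Proof.* **Step 1: centres.** For $y\in\bar B(x,2R)$, let $\ell(y)\in(0,3R]$ be the least radius with $\mu(B(y,\ell(y)))=\mu_0$. The function $\ell$ is 1-Lipschitz. Choose $x_1,x_2,\dots$ successively, each minimizing $\ell$ among the points $y$ for which $B(y,\ell(y))$ is disjoint from the balls already chosen. The process stops after a bounded number of steps.

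Every $B(y,\ell(y))$ meets a chosen ball of no larger radius. Hence $D(y):=\min_id(y,x_i)\le2\ell(y)$. By Lemma 3, $B(y,D(y)/16)$ has bounded energy. By a covering argument, so does
$$\{y\in B(x,2R):\lambda/8\le D(y)\le8\lambda\},\tag{7}$$
uniformly in $\lambda$.

**Step 2: scales.** Fix $L\ge\max(2L_0,64,1/\mu_0)$. Call a dyadic number $\lambda\le LR$ *bad* if either of the following holds:

- $[\lambda/L,L\lambda]$ contains one of the numbers $R$, $\ell(x_i)$, $d(x_i,x_k)$, $d(x_i,\partial M)$;
- some $\mathbb A(x_i;\lambda/L,L\lambda)$ has mass greater than $1/L$.

There are boundedly many bad scales. The others satisfy $\lambda<R/L$ and form boundedly many maximal runs $[\lambda',\lambda'']$, with $\lambda'=0$ for the lowest run.

Fix a run. Each number listed above is either at most $\lambda'/L$ or greater than $L\lambda''$. So the $x_i$ form clusters of diameter at most $\lambda'/L$, at mutual distances greater than $L\lambda''$. Pick one $x_i$ from each cluster. If $d(x_i,\partial M)\le\lambda'/L$, let $y$ be the nearest point of $\partial M$. Otherwise let $y=x_i$. There are three cases.

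1. $\ell(x_i)>L\lambda''$, as always happens for the lowest run. Then $B(x_i,\lambda'')$ has bounded energy by Lemma 3.
2. $\ell(x_i)\le\lambda'/L$, $y\in\partial M$, and the problem is (Dir). For each $\lambda$ in the run, $u$ has bounded oscillation on $\mathbb A(y;\lambda/2,2\lambda)$ by Lemma 3, and it vanishes somewhere on this annulus. So $0\le u\le C$ on $\mathbb A(y;\lambda',\lambda'')$, which has bounded energy by (3).
3. In the remaining case, Lemma 5 applies at $(y,\lambda)$ for every $\lambda$ in the run.

In case 3, take a standard dyadic partition of unity $\zeta_\lambda$ in the variable $d(\cdot,y)$, with $\zeta_\lambda$ supported in $\mathbb A(y;\lambda/2,2\lambda)$. Let $\zeta$ be the sum of the $\zeta_\lambda$ over the run. The ball $B(x_i,\ell(x_i))$ has mass $\mu_0$, so it meets $B(x,R/4)$. Thus $\zeta$ is supported in $B(x,R)$.

Almost every point of $B(x,2R)$ either lies in a set (7) with $\lambda$ bad, or satisfies $4\lambda'<D<\lambda''/4$ for some run. In the second situation it lies in $\mathbb A(y;\lambda',\lambda'')$ for exactly one centre $y$ of that run, and all cutoffs belonging to other centres or other runs vanish there. Consequently the bounded function $\eta-\sum\zeta$ vanishes outside a set of bounded energy. Since $T:\nabla X=T:(\nabla X-\mathrm{Id})$, this function contributes $O(R)$ to the integral.

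**Step 3: necks.** It remains to show $|\int\zeta\,T:\nabla X|\le CR$ in case 3. In the coordinates at $y$, put $Y(z)=X(y)+z$. Then
$$(\mathcal L_Yg)_{ab}=2g_{ab}+Y^c\partial_cg_{ab}=2g_{ab}+O(|z|).$$
In Fermi coordinates this holds because $X(y)$ is tangent to $\partial M$, and tangential derivatives of $g_{ab}$ are $O(|z|)$. Hence $|T:\nabla Y|\le C|z|\,|\nabla u|^N$.

The field $Z=X-Y$ vanishes at $y$ and satisfies $|\nabla Z|\le CR$. So $|Z|\le CR|z|$ and $|\nabla(\zeta_\lambda Z)|\le CR$. Now
$$\int\zeta\,T:\nabla X=\int\zeta\,T:\nabla Y+\sum_\lambda\int T:\nabla(\zeta_\lambda Z)-\int T(Z,\nabla\zeta).$$
Each dyadic annulus of the run has bounded energy. So the first term is $O(\sum\lambda)=O(R)$. The third term is supported on two end annuli and is $O(R)$. By Lemma 5, the second is at most $CR\int(f+\kappa)\le CR$ in absolute value. ∎

**Proposition 7.** *Let $u_j=\mathcal Sf_j$ be as above, with $f_j=\omega_jHe^{u_j}$ near $x\in M$, and let (A) hold there uniformly in $j$. Suppose $f_j\,dV$ converges weakly on $M$ to a measure with an atom of mass $c_Nm>0$ at $x$. Let $y_j\to x$ within the open simplex of $x$.*

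*(i) If, in a fixed neighbourhood of $x$, each $\omega_j$ is nondecreasing along rays from $y_j$, then $m\ge\beta(x)$. Moreover $\int_{A_j}He^{u_j}\to\infty$ for any uniformly thick sets $A_j$ with $d(x,A_j)\to0$.*

*(ii) If instead each $\omega_j$ is nonincreasing along these rays, then $m\le\beta(x)$.*

In particular, in case (i) there is no atom on a Dirichlet boundary.

*Proof.* **Step 1: a Pohozaev inequality.** Drop the index $j$. Let $\xi=\eta X_y$, where $\eta\ge0$ is smooth and supported near $x$. We claim that in case (i)
$$\int T:\nabla\xi+\int f\,(\operatorname{div}\xi+\xi\ln H)-\kappa\int u\operatorname{div}\xi\le0,\tag{8}$$
and that the reverse inequality holds in case (ii).

By continuity of $u$ and a partition of unity, we may assume that $v=u-c$ takes values in $[\frac14,\frac34]$ near $\operatorname{supp}\eta$, for some constant $c$. The flow $\phi_\tau$ of $\xi$ preserves each simplex and is smooth on it. Put
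$$u_\tau=u\circ\phi_\tau,\qquad v_\tau=u_\tau-c,\qquad \varphi=\frac{v_\tau^N-v^N}{Nv^{N-1}},$$
with $\varphi=0$ off $\operatorname{supp}\eta$. In (Dir), $\varphi$ has zero trace. Picone's inequality [4] states that $|\nabla v_\tau|^N\ge|\nabla v|^{N-2}\nabla v\cdot\nabla(v_\tau^N/v^{N-1})$. Testing the equation with $\varphi$ therefore gives
$$\frac1N\int(|\nabla u_\tau|^N-|\nabla u|^N)\ge\int(f-\kappa)\varphi.$$

We have $\varphi=u_\tau-u+O(|u_\tau-u|^2)$ and $\|u_\tau-u\|_{L^2}=O(\tau)$. Hence $\int\varphi=-\tau\int u\operatorname{div}\xi+o(\tau)$. Since $a\mapsto\exp(a^{1/N})$ is concave on $(0,1)$, we also have $e^u\varphi\ge e^{u_\tau}-e^u$.

Take $\tau<0$ in case (i) and $\tau>0$ in case (ii). Then $\omega\circ\phi_{-\tau}\ge\omega$. A change of variables and Lemma 2 give
$$\int f\varphi\ge\int f\Big(\frac{H\circ\phi_{-\tau}}H\operatorname{Jac}\phi_{-\tau}-1\Big)=-\tau\int f\,(\operatorname{div}\xi+\xi\ln H)+o(\tau).$$
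Dividing by $\tau$ and letting $\tau\to0$ proves the claim. If $x\in\partial M$ and $\eta$ is even, the same inequalities hold with integrals over $\hat M$.

**Step 2: the mass.** Let $\hat m$ be the mass of the atom on $\hat M$. It is $2c_Nm$ at a Neumann boundary point and $c_Nm$ otherwise. Take $\mu_0<\hat m$. A diagonal argument gives $R_j\to0$ and $L_j\to\infty$ with $L_jR_j\to0$ and
$$d(x,y_j)\le R_j/L_j,\quad\mu_j(B(x,R_j/L_j))\to\hat m,\quad\mu_j(\mathbb A(x;R_j/L_j,L_jR_j))\to0.$$

Use normal or Fermi coordinates at $x$. In (8), take $\eta_j=\eta(|z|/R_j)$, where $0\le\eta\le1$, $\eta=1$ on $[0,\frac54]$ and $\eta=0$ on $[\frac74,\infty)$. By Lemma 2, the second term of (8) tends to $(N+\nu(x))\hat m$. The third tends to $0$, by (4) and $\int\operatorname{div}\xi=0$. By Lemma 6, the first equals
$$\int T(X_{y_j},\nabla\eta_j)+o(1).\tag{9}$$

Suppose $x$ lies on a Dirichlet boundary. Only case (i) needs proof. As in case 2 of Lemma 6, $\mathbb A(x;R_j,L_jR_j/4)$ has bounded energy. We may thus replace $R_j$ by a radius in $[R_j,\sqrt{L_j}R_j]$ so that the energy of $\mathbb A(x;R_j,2R_j)$ tends to $0$. Then (9) tends to $0$, and (8) gives $(N+\nu(x))\hat m\le0$. This contradicts (1).

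In all other cases Lemma 4 applies. Since $X_{y_j}=z+o(R_j)$ on $B(x,2R_j)$, the expression (9) tends to
$$-\tfrac{N-1}N|\mathbb S^{N-1}|\,b^N=-\tfrac{N-1}Nb\,\hat m,\qquad\text{where }|\mathbb S^{N-1}|\,b^{N-1}=\hat m.$$
So $b\ge\frac N{N-1}(N+\nu(x))$ in case (i), and the reverse holds in case (ii). These are the stated bounds on $m$.

**Step 3: divergence in case (i).** Choose $b'$ with $N+\nu(x)<b'<b$. Let $\bar u_j(\lambda)$ be the Euclidean mean of $u_j$ on $\{\lambda<|z|<2\lambda\}$. For any $L$ and all sufficiently small $\lambda$, the pair $(x,\lambda)$ is an $L$-neck once $j$ is large. Lemma 4 and Poincaré's inequality give
$$\liminf_j\big(\bar u_j(\lambda/2)-\bar u_j(\lambda)\big)\ge b'\ln2$$
for all small $\lambda$. Summing over dyadic scales and using $\|u_j\|_{L^1}\le C$, we get $\liminf_j\bar u_j(\lambda)\ge b'\ln(1/\lambda)-C$. By (4), (5) and Lemma 1,
$$\liminf_j\int_{A_j\cap B(x,2\lambda)}He^{u_j}\ge c\,\lambda^{N+\nu(x)-b'}.$$
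Let $\lambda\to0$. ∎

Call a sequence $\omega_j$ *conical at $x$* if there are $y_j\to x$, in the open simplex of $x$, such that for large $j$ the function $\omega_j$ is constant along rays from $y_j$ in a fixed neighbourhood of $x$.

**Lemma 8.** *Let $A_j$ be uniformly thick subsets of a compact set $M_0\subset M$. Let $0\le\omega_j\le1_{A_j}$, with $\omega_jH$ satisfying (RH) uniformly. Suppose*
$$u_j=\mathcal S(f_j+\tilde f_j),\qquad f_j=\varepsilon_j\omega_jHe^{u_j},\qquad\int f_j\to c_Nr,$$
*where $\varepsilon_j\ge0$, and the functions $0\le\tilde f_j\in L^p$ are bounded in $L^1$ and vanish on a fixed neighbourhood of $M_0$. At each $x\in M_0$, assume one of the following:*

- *$\omega_j$ is conical at $x$;*
- *$\beta(x)>r$, and the $\omega_j$ are nondecreasing along rays from $x$ in a fixed neighbourhood of $x$.*

*Then, along a subsequence, there is a finite set $F\subset M_0$ such that $u_j$ is locally uniformly bounded on $M_0\setminus F$, and:*

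*(a) if $F=\emptyset$, then $f_j$ is bounded in $L^p$;*

*(b) if $F\ne\emptyset$, then $\int_{A_j}He^{u_j}\to\infty$;*

*(c) $r\ge\sum_{x\in F}\beta(x)$, with equality if $\varepsilon_j\to0$.*

*Proof.* Let $F$ be the set of atoms of a weak limit of $f_j\,dV$. By Proposition 7, no atom occurs at a point of the second kind, and each atom has mass $c_N\beta(x)$. So $F$ is finite, and (b) holds. Near every other point of $M_0$, Lemma 3 bounds $f_j$ in $L^p$ and $u_j$ in $L^\infty$. This gives (a). If $\varepsilon_j\to0$, it also shows that the limit measure is supported on $F$, which gives (c). ∎

Except in Lemma 11, we apply this with $M_0=M$ and $\tilde f_j=0$.

## 4. The degree as a valuation

If a completely continuous map $K$ has a compact set of fixed points in an open set $O$, write $\operatorname{ind}(K,O)$ for its Leray–Schauder fixed point index. We use its additivity, homotopy, product and reduction properties [11].

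A *region* is a relatively open subset of $M$ that is a union of open simplices of some linear subdivision. A region is thick, and its indicator is conical at every point. For a region $A$, put
$$K_\varepsilon u=\mathcal S(\varepsilon H1_Ae^u),\qquad m(u)=\frac\varepsilon{c_N}\int_AHe^u.$$
Lemma 8 has two consequences.

- For $\varepsilon$ in a compact subset of $(0,\infty)$, the fixed points with $m\le r$ form a compact set, because alternative (b) is impossible.
- Given a compact set disjoint from $\Sigma$, no fixed point has $m$ in that set once $\varepsilon$ is small, by (c).

So for $r\in(0,\infty)\setminus\Sigma$, the number $\operatorname{ind}(K_\varepsilon,\{m<r\})$ is independent of small $\varepsilon$ and locally constant in $r$. If $r<\beta_*$, then $F$ is always empty. We may then deform $\varepsilon$ to $0$, so the index is $1$. Hence there is a unique series $G(A)$, with constant term $1$ and exponents in $\Sigma$, such that
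$$G(A)[r]=\operatorname{ind}(K_\varepsilon,\{m<r\})\qquad(r\notin\Sigma,\ \varepsilon\text{ small}).$$

The same two consequences hold uniformly along a homotopy if Lemma 8 applies to its fixed points and a bound on their mass bounds $\varepsilon\int_{A_j}He^{u_j}$. We call such a homotopy *allowed*. For small $\varepsilon$ it preserves the index.

**Lemma 9.** *Let $A$ be a nonempty region and $r=\rho/c_N\notin\Sigma$. The solutions of the mean field equation with weight $H1_A$ are bounded in $E\cap L^\infty$, locally uniformly in $\rho$. Their degree is $G(A)[r]$.*

*Proof.* Put $I(u)=\int_AHe^u$. By Jensen's inequality, $I$ has a positive lower bound on bounded subsets of $E$. Consider
$$u=\mathcal S\Big(\frac{\rho H1_Ae^u}{\max(I(u),\tau)}\Big),\qquad0\le\tau\le\rho/\varepsilon.$$
Take a sequence of solutions with $\rho_j\to\rho$ and $\tau_j$ bounded. Alternative (b) of Lemma 8 would give $I(u_j)\to\infty$. Then the coefficient $\varepsilon_j$ would tend to $0$ and the mass to $\rho$, so (c) would give $r\in\Sigma$. Hence the solutions are bounded, and the degree does not depend on $\tau$.

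Choose $\varepsilon$ so small that $I<\rho/\varepsilon$ for all solutions with $\tau=0$. At $\tau=\rho/\varepsilon$, a solution with $I\ge\tau$ would also be a solution for $\tau=0$. So all solutions lie in $\{I<\rho/\varepsilon\}=\{m<r\}$, where the map is $K_\varepsilon$. ∎

**Lemma 10.** *Let $\psi_0,\psi_1$ be affine on the simplices of a common subdivision. Suppose that at each vertex they are nonzero and have the same sign. Then $G(\{\psi_0>0\})=G(\{\psi_1>0\})$.*

*Proof.* Put $\psi_\tau=(1-\tau)\psi_0+\tau\psi_1$ and $A_\tau=\{\psi_\tau>0\}$. In each $N$-simplex of the subdivision, $A_\tau$ is empty or convex with volume bounded below. So the $A_\tau$ are uniformly thick. The zero set of $\psi_\tau$ is null, so $H1_{A_\tau}$ is continuous in $L^s$.

Let $\tau_j\to\tau$ and $x\in M$. If $\psi_\tau(x)\ne0$, then $1_{A_{\tau_j}}$ is eventually constant near $x$. Otherwise $\psi_\tau$ is nonconstant on the open simplex of the subdivision containing $x$. That simplex then contains points $y_j\to x$ with $\psi_{\tau_j}(y_j)=0$. Near $x$, the sign of $\psi_{\tau_j}$ is constant along rays from $y_j$. So the homotopy is allowed. ∎

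**Lemma 11.** *If the regions $A',A''$ have disjoint closures, then $G(A'\cup A'')=G(A')G(A'')$.*

*Proof.* Fix $r\notin\Sigma+\Sigma$. Put $f'=\varepsilon H1_{A'}e^{u'}$ and $f''=\varepsilon H1_{A''}e^{u''}$. On the set $\{\int(f'+f'')<c_Nr\}\subset E\times E$, consider
$$(u',u'')\mapsto\big(\mathcal S(f'+\tau f''),\ \mathcal S(\tau f'+f'')\big),\qquad0\le\tau\le1.$$
Lemma 8 applies to each component, with $M_0=\overline{A'}$ or $\overline{A''}$. So for small $\varepsilon$ the index is independent of $\tau$.

At $\tau=1$ the image lies in the diagonal, and reduction gives the index $G(A'\cup A'')[r]$.

At $\tau=0$ the map is a product. For small $\varepsilon$, the fixed points of each factor with $m\le r$ have $m$ close to some $\gamma\in\Sigma$. The index of those near $\gamma$ is the coefficient of $t^\gamma$ in the corresponding series. Additivity and the product property give the index $(G(A')G(A''))[r]$. ∎

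The *order* of a series is its least exponent with nonzero coefficient.

**Lemma 12.** *Let $D$ be a region and $C_1,\dots,C_q$ disjoint compact polyhedra. For $J\subset\{1,\dots,q\}$, put $D_J=D\setminus\bigcup_{l\in J}C_l$. Then $\sum_J(-1)^{|J|}G(D_J)$ has order at least $q\beta_*$.*

*Proof.* Fix $r<q\beta_*$ with $r\notin\Sigma$. We must show that $\sum_J(-1)^{|J|}G(D_J)[r]=0$.

Put $e_l(u)=\varepsilon\int_{D\cap C_l}He^u$. Choose a continuous $\vartheta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. In the equation for $D_J$, multiply the weight on each $C_l$ by $1-\tau+\tau\vartheta(e_l(u))$, where $0\le\tau\le1$. Let $c_Nm_J(u)$ be the integral of the modified source.

For each $u$, the modified weight is $H$ times a nonnegative combination of the indicators of finitely many fixed regions, up to null sets. So Lemma 8 applies. Moreover $\varepsilon\int_{D_J}He^u\le c_Nm_J+2q$. The homotopy is therefore allowed.

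Let $K_J$ and $m_J$ now denote the map and the mass at $\tau=1$. By construction,
$$K_J=K_{J\triangle\{l\}}\quad\text{and}\quad m_J=m_{J\triangle\{l\}}\qquad\text{on }\{e_l<1\}.\tag{10}$$
Take fixed points with $m_J\le r$ and $\varepsilon\to0$. By Lemma 8(c), $|F|<q$. So some $C_l$ misses $F$, and $e_l\to0$. Thus, for a fixed small $\varepsilon$ and large $R$,
$$G(D_J)[r]=\operatorname{ind}(K_J,O_J),\qquad O_J=\{\|u\|<R,\ m_J<r,\ \min_le_l<\tfrac12\}.$$

Compose all the $K_J$ with one Schauder projection into a finite-dimensional subspace $E_0$. Restrict them to $E_0$ and mollify them with one kernel. Call the resulting smooth maps $\tilde K_J$. If these approximations are fine enough, the indices are unchanged. Also, by (10) and uniform continuity of $e_l$ on bounded subsets of $E_0$, we have $\tilde K_J=\tilde K_{J\triangle\{l\}}$ on $E_0\cap\{\|u\|<R,\ e_l<\frac12\}$.

Choose a small common regular value $w$ of the maps $\mathrm{Id}-\tilde K_J$. The alternating sum counts the pairs $(J,u)$ with $u\in O_J\cap E_0$ and $u-\tilde K_Ju=w$, each with the sign
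$$(-1)^{|J|}\operatorname{sgn}\det(\mathrm{Id}-D\tilde K_J(u)).$$
Let $l$ be the least index with $e_l(u)<\frac12$. Then $(J,u)\mapsto(J\triangle\{l\},u)$ is a sign-reversing involution on these pairs. So the sum is zero. ∎

For a compact polyhedron $A\subset M$ of any dimension, choose a PL function $\psi_A\ge0$ with zero set $A$. Define
$$\Phi(A)=G(\{\psi_A<\delta\})\qquad\text{for small }\delta>0.$$
By Lemma 10, this depends on neither $\psi_A$ nor $\delta$. Note that $\Phi(\emptyset)=1$ and $\Phi(M)=G(M)$.

**Proposition 13.** $\Phi(A\cup B)\,\Phi(A\cap B)=\Phi(A)\,\Phi(B)$.

*Proof.* Put $\psi_0=(\psi_A+\psi_B)/3$ and
$$U=\{\min(\psi_A,\psi_0)<\delta\},\qquad V=\{\min(\psi_B,\psi_0)<\delta\}.$$
For small $\delta$, the values of $G$ on $U$, $V$, $U\cup V$, $U\cap V$ are the values of $\Phi$ on $A$, $B$, $A\cup B$, $A\cap B$.

The function $\psi=\psi_B-\psi_A$ is greater than $\delta$ on $U\setminus V$ and less than $-\delta$ on $V\setminus U$. Let $C_1,\dots,C_q$ be the preimages under $\psi$ of disjoint closed intervals of positive length in $(-\delta,\delta)$. In the notation of Lemma 12, put
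$$\Psi(J)=G((U\cup V)_J)\,G((U\cap V)_J)-G(U_J)\,G(V_J).$$

Suppose $l\in J$. Then $C_l$ splits $U_J$ into an upper part $U^+$ and a lower part $U^-$ with disjoint closures, and likewise for $V_J$. We have $(U\cup V)_J=U^+\cup V^-$ and $(U\cap V)_J=V^+\cup U^-$. Lemma 11 gives $\Psi(J)=0$. Therefore $\Psi(\emptyset)=\sum_J(-1)^{|J|}\Psi(J)$.

For a region $D$, put $\hat G_D(J)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}G(D_{J'})$. By Lemma 12 this has order at least $|J|\beta_*$. Möbius inversion gives $G(D_J)=\sum_{J'\subset J}\hat G_D(J')$. So for two regions $D,D'$,
$$\sum_J(-1)^{q-|J|}G(D_J)G(D'_J)=\sum_{J'\cup J''=\{1,\dots,q\}}\hat G_D(J')\,\hat G_{D'}(J''),$$
which has order at least $q\beta_*$. Hence $\Psi(\emptyset)$ has order at least $q\beta_*$. As $q$ is arbitrary, $\Psi(\emptyset)=0$. ∎

## 5. The local factors and the proof of Theorem A

Write $\Phi(x)=\Phi(\{x\})$. A *gauge at $x$* is the Minkowski functional $\phi$, centred at $x$, of a bounded open convex polytope of the ambient Euclidean space containing $x$.

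Suppose $M\cap\{\phi\le a\}$ lies in the star of $x$. Subdivide the complement of the star so that $\phi$ is affine on each simplex, and fill in the star by coning from $x$. Then $\phi$ is affine on every simplex of the resulting subdivision, and $\phi>a$ at every vertex other than $x$. Lemma 10 gives
$$G(\{\phi<a'\})=\Phi(x)\qquad(0<a'\le a).\tag{11}$$

**Lemma 14.** *If a compact convex polytope $Q$ contains $x$ and lies in the star of $x$, then $\Phi(Q)=\Phi(x)$.*

*Proof.* Take for $\psi_Q$ the $\ell^\infty$-distance to $Q$. In the ambient space, $\{\psi_Q<\delta\}$ is an open convex polytope. For small $\delta$, apply (11) to its gauge with $a=1$. ∎

Fix a gauge $\phi$ at $x$ with $M\cap\{\phi\le2\}$ inside the star. Put $L_x=M\cap\{\phi=1\}$.

**Lemma 15.** $\Phi(x)=\Theta_{\beta(x)}\Phi(L_x)$.

*Proof.* Let $r\notin\Sigma$, and suppose first that $r<\beta(x)$. For small $\delta$, consider
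$$A_\tau=\{\tau<\phi<1+\delta\},\qquad0\le\tau\le1-\delta.$$
As in Lemma 10, these sets are uniformly thick, $H1_{A_\tau}$ is continuous in $L^s$, and along $\tau_j\to\tau$ their indicators are conical at every point other than $x$. Near $x$, the indicators are nondecreasing along rays from $x$. So the homotopy is allowed for masses $m\le r$. Its endpoints give $\Phi(x)[r]=\Phi(L_x)[r]$.

Now let $r>\beta(x)$, and suppose $\Phi(x)[r]\ne0$. Put $A_j=\{\phi<1/j\}$. By (11) and Lemma 9, there are $u_j=\mathcal Sf_j$ with $f_j=\varepsilon_jH1_{A_j}e^{u_j}$ and $\int f_j=c_Nr$. Thus $f_j\,dV\rightharpoonup c_Nr\,\delta_x$.

We check (A) near $x$, with $\mu_0<c_Nr$. If a ball $B$ meets $A_j$ and $\mu_j(4B)\le\mu_0$, then $4B\not\supset A_j$, so the radius of $B$ is at most $C/j$. By scaling, $|A_j\cap2B|\ge c|B|$, and Lemma 1 gives (RH). In (Neu) the same applies to the reflection of $A_j$.

The indicators $1_{A_j}$ are nonincreasing along rays from $x$. Proposition 7(ii) gives $r\le\beta(x)$, a contradiction. So $\Phi(x)[r]=0$ for $r>\beta(x)$. ∎

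**Proof of Theorem A.** Lemma 9 with $A=M$ gives the bounds and $d_\rho=\Phi(M)[r]$. Lemma 14, applied to segments, shows that $\Phi(x)$ has a constant value $\Phi_\sigma$ on each open simplex $\sigma^\circ$.

Let $\chi_c$ be the Euler characteristic with compact supports, which is additive and equals $(-1)^k$ on an open $k$-cell. We claim that every compact polyhedron $A$ satisfies
$$\Phi(A)=\prod_\sigma\Phi_\sigma^{\,\chi_c(A\cap\sigma^\circ)}.\tag{12}$$

Both sides satisfy the identity of Proposition 13. By induction on the number of simplices, it suffices to check (12) on the closed simplices $Q$ of one triangulation of $A$. Take a subdivision of $M$ in which $A$ is a subcomplex, and pass to its barycentric subdivision.

The vertices $x_0,\dots,x_k$ of $Q$ can then be ordered so that $x_i\in\sigma_i^\circ$ with $\sigma_0\subset\dots\subset\sigma_k$. So $Q$ lies in the star of $x_0$, and $\Phi(Q)=\Phi_{\sigma_0}$ by Lemma 14. An open face of $Q$ with last vertex $x_i$ lies in $\sigma_i^\circ$. The sum of $(-1)^{\dim}$ over these faces is $1$ for $i=0$ and $0$ for $i>0$. So the right side of (12) for $Q$ is also $\Phi_{\sigma_0}$. This proves (12).

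It remains to show that $\Phi_\sigma=P_\sigma$. Let $x\in\sigma^\circ$ and $k=\dim\sigma$, and put
$$\Pi=\prod_{\sigma'\supsetneq\sigma}\Phi_{\sigma'}^{\,(-1)^{\dim\sigma'-k-1}}.$$
The set $L_x$ meets $\sigma^\circ$ in a $(k-1)$-sphere. It meets the interior of each $\sigma'\supsetneq\sigma$ in an open cell of dimension $\dim\sigma'-1$, and it meets no other open simplex. By (12),
$$\Phi(L_x)=\begin{cases}\Pi&k\text{ even},\\ \Phi_\sigma^2\,\Pi^{-1}&k\text{ odd}.\end{cases}$$

By Lemma 15, $\Phi_\sigma$ and $\Phi(L_x)$ agree modulo series of order at least $\beta(\sigma)$. All these series are invertible, so in both cases $\Phi_\sigma$ and $\Pi$ agree in the same sense. Lemma 15 also gives $\Phi_\sigma[r]=0$ for $r>\beta(\sigma)$. Hence $\Phi_\sigma=\Theta_{\beta(\sigma)}\Pi$.

This is the recursion (2), so $\Phi_\sigma=P_\sigma$. Taking $A=M$ in (12) completes the proof. ∎
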